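\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title[Short proofs of the separately nc convex Jensen inequality]{Short proofs of Jensen's inequality for separately convex noncommutative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function of $d$ variables which is convex in each one separately satisfies Jensen's inequality for product measures. Humeniuk proved a noncommutative (``nc'') counterpart, with product measures replaced by free products of ucp maps or, more generally, by ucp maps of Fubini type. We give a short proof of each version. For free products, we conjugate the Stinespring dilation by random signs. This makes its coordinates independent, and the nc inequality becomes a corner of the classical inequality for a product measure on $2^d$ points. For maps of Fubini type, we compress to finitely many blocks of the dilation and take a single limit, in place of the original transfinite induction. As an application, we recover the inequality for conditionally free ucp maps.
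\end{abstract}

\subjclass[2020]{46A55, 46L07, 47A20}
\keywords{noncommutative convexity, separately convex functions, Jensen inequality, free products, completely positive maps}

\maketitle

\section{Introduction}\label{sec:intro}

In noncommutative convexity, a convex set has points of every matrix size, and compressions play the part of convex combinations. The subject grew out of Wittstock's matrix convex sets \cite{Wit}, for which Effros and Winkler \cite{EW} proved a separation theorem and Webster and Winkler \cite{WW} a duality with operator systems. Davidson and Kennedy \cite{DK} added infinite matrix levels and built a Choquet theory for the resulting nc convex sets. There, the probability measures on a compact nc convex set $K$ are the unital completely positive (ucp) maps $\mu$ on a C*-algebra $C(K)$ of nc functions. Each has a barycenter, and every continuous nc convex function $f$ satisfies
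\begin{equation}\label{eq:jensen}
f(\bary(\mu))\le \mu(f).
\end{equation}
This extends the operator Jensen inequalities of Davis \cite{Davis} and of Hansen and Pedersen \cite{HP}.

Convexity in one variable at a time is a weaker condition. For nc polynomials it was studied by Hay, Helton, Lim, and McCullough \cite{HHLM}, and it is among the motivations for the $\Gamma$-convexity of Jury, Klep, Mancuso, McCullough, and Pascoe \cite{JKMMP}. Classically, a separately convex function satisfies \eqref{eq:jensen} when $\mu$ is a product measure. Humeniuk \cite{Hum} found the nc form of this fact, and our purpose is to simplify its proof.

\subsection{Main Results}
Throughout, $K_1,\ldots,K_d$ are compact nc convex sets, and
\[
K=K_1\times\cdots\times K_d,\qquad A_i=C(K_i),\qquad A=A_1\ast\cdots\ast A_d .
\]
The first theorem concerns free product ucp maps (Definition \ref{def:free}), a class modelled on the constructions of Boca \cite{Boca} and of Davidson and Kakariadis \cite{DKak}.

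\begin{thm}[{\cite[Theorem 1.1]{Hum}}]\label{thm:free}
If $f$ is a separately nc convex function on $K$ and $\mu:A\to B(H)$ is a free product ucp map, then $f(\bary(\mu))\le\mu(f)$.
\end{thm}

The second is the most general form of the inequality in \cite{Hum}. It concerns maps which reach a representation through a possibly transfinite chain of dilations, each nontrivial in at most one variable (Definition \ref{def:fubini}).

\begin{thm}[{\cite[Theorem 4.10]{Hum}}]\label{thm:fubini}
If $f$ is an upper semicontinuous separately nc convex function on $K$ and $\mu:A\to B(H)$ is a ucp map of Fubini type, then $f(\bary(\mu))\le\mu(f)$.
\end{thm}

The proofs in \cite{Hum} are the only earlier ones we know. Theorem \ref{thm:fubini} is proved there by transfinite induction, with an approximation argument at each limit ordinal. Theorem \ref{thm:free} is then deduced by filtering the Stinespring space of a free product and checking that the filtration is a chain of the required kind. It is stated for continuous $f$, although \cite[Remark 4.11]{Hum} allows that hypothesis to be removed.

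Our proof of Theorem \ref{thm:free} needs no chain of dilations. The Stinespring space is a direct sum indexed by words. Give each letter a random sign, and multiply each summand by the signs of the letters present in its word. After conjugation by this unitary, the $i$th coordinate of the dilation depends only on the $i$th sign. So the coordinates are independent, and the \emph{classical} inequality for product measures applies.

For Theorem \ref{thm:fubini}, we view a chain of dilations as a pattern of zeros in a block matrix. The pattern survives when arbitrary blocks are deleted, so it suffices to treat finitely many blocks and take one limit (Proposition \ref{prop:blocks}). This argument works for any total order on the blocks. It also applies directly to free products (Remark \ref{rem:both}), so Proposition \ref{prop:blocks} alone gives both theorems as they are stated in \cite{Hum}.

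Several ingredients are borrowed. Producing a compression by averaging over unitary conjugates is an old device \cite{Davis,HP}, used with a single symmetry in \cite[Proposition 7.2.3]{DK} and \cite[Proposition 4.4]{Hum}. The decomposition by words comes from \cite{DKak,Hum}. Applying separate convexity one dilation at a time, and padding a compression with a direct summand before taking a limit, both occur in Humeniuk's proof; for the latter see also \cite[Section 2.2]{DK}. What we add is the use of $d$ symmetries at once to produce a product measure, and the passage to finite sets of blocks. No result of \cite{Hum} is assumed.

\subsection{Connection to Free Probability}
Conditionally free products were introduced for states by Bo\.{z}ejko, Leinert, and Speicher \cite{BLS}, and for ucp maps by M\l{}otkowski \cite{Mlo}. Humeniuk applied Theorem \ref{thm:free} to them by inspecting the dilation built in \cite{DKak}. In Section \ref{sec:probability} we obtain this application directly from the moment condition. That section is not needed for the main theorems.

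\section{Background}\label{sec:background}

\subsection{Noncommutative Convexity}
We use two standard facts from \cite{DK}. First, the compact nc convex set $K_i$ is the nc state space of the operator system $A(K_i)$ of its continuous nc affine functions \cite[Theorem 3.2.5]{DK}. Thus a point of $K_i$ on a Hilbert space $L$ is a ucp map $A(K_i)\to B(L)$. Second, $A_i=C(K_i)$ is the maximal C*-algebra of $A(K_i)$ \cite[Theorem 4.4.3]{DK}. Thus each such point extends uniquely to a representation of $A_i$, namely evaluation at that point. Representations are unital, and as usual the cardinal bounding the matrix levels is taken large enough for all Hilbert spaces in use.

Let $K(L)$ be the convex set of tuples $y=(y_1,\ldots,y_d)$, where $y_i$ is a point of $K_i$ on $L$. Direct sums, unitary conjugates, and compressions of tuples are formed coordinatewise. A \emph{selfadjoint nc function} on $K$ assigns an operator $f(y)\in B(L)^\sa$ to each $y\in K(L)$, and respects direct sums and unitary conjugation.

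\subsection{Dilations and Notation}
For a closed subspace $M\subseteq L$, we write $P_M$ for its projection and $[b]_M=P_Mb\vert_M$ for the compression of an operator, a ucp map, or a tuple $b$. We say that $M$ \emph{reduces} $y_i$ if $P_M$ commutes with the range of $y_i$. In the language of \cite{Hum}, the dilation $[y_i]_M\prec y_i$ is then \emph{trivial}. If $M$ reduces every coordinate of $y$, then $[f(y)]_M=f([y]_M)$ for every nc function $f$. Zero subspaces are allowed, and are ignored in direct sums.

\subsection{Free Products}
The free product $A$ is the full one, amalgamated over the unit. By its universal property and the facts above, representations $\pi$ of $A$ on $L$ correspond to points $y\in K(L)$, via $y_i=\pi\vert_{A(K_i)}$. Let $\mu:A\to B(H)$ be ucp, and write $\mu=[\pi]_H$ for a representation $\pi$ on $L\supseteq H$ with corresponding point $y$. The barycenter of $\mu$ is the tuple of its restrictions to the $A(K_i)$, and we have
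\begin{equation}\label{eq:mu}
\bary(\mu)=[y]_H,\qquad \mu(f)=[f(y)]_H .
\end{equation}
The second formula serves as the definition of $\mu(f)$ for an arbitrary selfadjoint nc function $f$. It does not depend on $\pi$, because every dilation has the minimal Stinespring dilation as a direct summand containing $H$. An element $g\in A$ determines the nc function $y\mapsto\pi(g)$, and for this function the formula returns $\mu(g)$. This is the correspondence by which $A$ is identified with $C(K)$ in \cite{Hum}, so \eqref{eq:mu} agrees with the notation there.

\section{Jensen's Inequality for Separately NC Convex Functions}\label{sec:jensen}

\subsection{The commutative case}
We need the classical inequality only for coin tosses. Let $\E$ denote the average over $\eps=(\eps_1,\ldots,\eps_d)\in\{\pm1\}^d$.

\begin{prop}\label{prop:classical}
Let $X_1,\ldots,X_d$ be convex sets, and let $g:X_1\times\cdots\times X_d\to B(L)^\sa$ be midpoint convex in each variable separately. If the $i$th coordinate of $u(\eps)\in X_1\times\cdots\times X_d$ depends only on $\eps_i$ for each $i$, then
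\[
g(\E\,u(\eps))\le \E\,g(u(\eps)).
\]
\end{prop}

\begin{proof}
On the right, average over $\eps_1,\ldots,\eps_d$ in turn. Averaging over $\eps_i$ affects only the $i$th variable, so midpoint convexity lets us move that average inside $g$.
\end{proof}

\subsection{Noncommutative analogue}

\begin{defn}[{\cite[Definition 4.3]{Hum}}]\label{def:separate}
A selfadjoint nc function $f$ on $K$ is \emph{separately nc convex} if $f([y]_M)\le[f(y)]_M$ whenever $y\in K(L)$ and $M\subseteq L$ reduces all but at most one coordinate of $y$.
\end{defn}

Such a function is separately midpoint convex on each $K(L)$. Indeed, if $x,x'\in K(L)$ differ in only one coordinate, then the diagonal copy of $L$ in $L\oplus L$ reduces all other coordinates of $x\oplus x'$. Compressing to it gives $f(\frac{x+x'}{2})\le\frac{f(x)+f(x')}{2}$.

A word in the letters $1,\ldots,d$ is \emph{reduced} if adjacent letters are distinct. The empty word $\emptyset$ is reduced.

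\begin{defn}[{\cite[Definition 4.13]{Hum}}]\label{def:free}
Let $\mu:A\to B(H)$ be ucp, with minimal Stinespring dilation $\pi$ on $L\supseteq H$. Define subspaces indexed by reduced words by
\[
L_\emptyset=H,\qquad L_{iw}=\overline{\pi(A_i)L_w}\ominus L_w\quad\text{if $w$ does not begin with $i$},
\]
where the bar denotes closed linear span. If these subspaces are pairwise orthogonal, $\mu$ is a \emph{free product ucp map}.
\end{defn}

By construction $L_w\oplus L_{iw}$ reduces $\pi(A_i)$. For fixed $i$, the pairs $\{w,iw\}$ partition the reduced words. So the $L_w$ span an invariant subspace for $\pi$, which is all of $L$ by minimality. For a free product ucp map, the point $y$ corresponding to $\pi$ therefore has the following property:
\begin{equation}\label{eq:pairs}
y_i\text{ is block diagonal with respect to }L=\bigoplus_{w\text{ not beginning with }i}(L_w\oplus L_{iw}).
\end{equation}

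\begin{proof}[Proof of Theorem \ref{thm:free}]
For $\eps\in\{\pm1\}^d$, let $U_\eps$ be the selfadjoint unitary on $L$ which acts on $L_w$ as the scalar
\[
\prod\{\eps_j : j\text{ occurs in }w\},
\]
with one factor for each distinct letter. Then $U_\eps U_{\eps'}=U_{\eps\eps'}$, each $U_\eps$ is the identity on $H$, and $\E\,U_\eps=P_H$.

If $\eps_i=1$, then $U_\eps$ is a scalar on each $L_w\oplus L_{iw}$, so it commutes with $y_i$ by \eqref{eq:pairs}. Hence $U_\eps y_iU_\eps$ depends only on $\eps_i$. Put $z=\E\,U_\eps yU_\eps\in K(L)$. By Proposition \ref{prop:classical},
\[
f(z)\le \E\,f(U_\eps yU_\eps)=\E\,U_\eps f(y)U_\eps .
\]
The point $z$ commutes with every $U_\eps$, hence with $P_H$, and $[z]_H=[y]_H$. Compressing the inequality to $H$ gives
\[
f(\bary(\mu))=f([z]_H)=[f(z)]_H\le[f(y)]_H=\mu(f).\qedhere
\]
\end{proof}

\subsection{Maps of Fubini type}

\begin{defn}[{\cite[Definition 4.8]{Hum}}]\label{def:fubini}
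A ucp map $\mu:A\to B(H)$ is of \emph{Fubini type} if there are an ordinal $\alpha$, increasing Hilbert spaces $(H_\lambda)_{\lambda\le\alpha}$, and a representation $\pi$ of $A$ on $H_\alpha$ such that
\begin{itemize}
\item[(i)] $H_0=H$ and $\mu=[\pi]_H$,
\item[(ii)] for each $\lambda<\alpha$, the space $H_\lambda$ reduces $[\pi\vert_{A_i}]_{H_{\lambda+1}}$ for all but at most one $i$,
\item[(iii)] $H_\beta=\overline{\bigcup_{\lambda<\beta}H_\lambda}$ for each limit ordinal $\beta\le\alpha$.
\end{itemize}
\end{defn}

We call a selfadjoint nc function $f$ \emph{upper semicontinuous} if $x\mapsto\langle f(x)\xi,\xi\rangle$ is upper semicontinuous on $K(L)$ in the point-ultrastrong-$\ast$ topology, for every $L$ and every $\xi\in L$. Remark \ref{rem:usc} compares this with the other usual formulations.

\begin{prop}\label{prop:blocks}
Let $y\in K(L)$, where $L=\bigoplus_{t\in T}L_t$ and $T$ is a totally ordered set with least element $0$. Put $H=L_0$. Suppose that for each $t>0$, all but at most one of the coordinates $y_i$ satisfy
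\[
P_{L_s}\,y_i\,P_{L_t}=0\quad\text{for all }s<t.
\]
Then $f([y]_H)\le[f(y)]_H$ for every upper semicontinuous separately nc convex $f$.
\end{prop}

\begin{proof}
For $F\subseteq T$, let $y^F$ be the compression of $y$ to $L_F=\bigoplus_{t\in F}L_t$. Let $F$ be finite and contain $0$. If $t=\max F>0$, then $L_{F\setminus\{t\}}$ reduces all but at most one coordinate of $y^F$, because each $y_i$ has selfadjoint range. So $[f(y^{F\setminus\{t\}})]_H\le[f(y^F)]_H$. Deleting the nonzero elements of $F$ from the top down, we get
\[
f([y]_H)\le[f(y^F)]_H=[f(y^F\oplus y^{T\setminus F})]_H .
\]
As $F$ increases through the finite subsets of $T$, the projections $P_{L_F}$ tend strongly to $1$. Hence $y^F\oplus y^{T\setminus F}\to y$ point-ultrastrong-$\ast$ in $K(L)$, and upper semicontinuity gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fubini}]
Let $y$ be the point corresponding to $\pi$ in Definition \ref{def:fubini}. Let $T$ consist of $0$ and the successor ordinals up to $\alpha$, and put $L_0=H$ and $L_{\lambda+1}=H_{\lambda+1}\ominus H_\lambda$. These orthogonal subspaces span $H_\alpha$: if $0\ne\xi\in H_\alpha$, then the least $\beta$ with $\xi\not\perp H_\beta$ lies in $T$ by (iii), and $\xi\not\perp L_\beta$. Since $L_s\subseteq H_\lambda$ for $s<\lambda+1$, condition (ii) gives the hypothesis of Proposition \ref{prop:blocks}. By \eqref{eq:mu}, its conclusion is $f(\bary(\mu))\le\mu(f)$.
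\end{proof}

\begin{rem}\label{rem:both}
Proposition \ref{prop:blocks} also applies at once to a free product ucp map. Order the reduced words by length, breaking ties lexicographically. If $s<t$ and $P_{L_s}y_iP_{L_t}\neq0$, then $t=is$ by \eqref{eq:pairs}, so $i$ is the first letter of $t$. This is a second proof of Theorem \ref{thm:free} for continuous $f$.
\end{rem}

\begin{rem}\label{rem:usc}
In \cite{Hum}, $f$ is assumed bounded and upper semicontinuous for the weak-$\ast$ or the ultrastrong-$\ast$ topologies, and the property used is the one in our definition. Continuity in either sense clearly implies that property. So does the formulation of semicontinuity by a closed hypograph $\{(x,b):b\le f(x)\}$, in either topology. To see this, let $\|f\|\le C$, let $\xi$ be a unit vector, and let $p$ be the projection onto $\C\xi$. If $\langle f(x)\xi,\xi\rangle\ge r$ and $\delta>0$, then
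\begin{align*}
\langle f(x)\eta,\eta\rangle&\ge r\|p\eta\|^2-2C\|p\eta\|\,\|p^\perp\eta\|-C\|p^\perp\eta\|^2\\
&\ge(r-\delta)\|p\eta\|^2-(C+C^2/\delta)\|p^\perp\eta\|^2
\end{align*}
for all $\eta$. That is, $f(x)\ge(r-\delta)p-(C+C^2/\delta)p^\perp$. This lower bound is independent of $x$, so it passes to limits when the hypograph is closed. Letting $\delta\to0$ shows that $\{x:\langle f(x)\xi,\xi\rangle\ge r\}$ is closed. (The same estimate is used in \cite[Section 7]{DK}.)
\end{rem}

\section{Connection to Free Probability}\label{sec:probability}

Fix states $\varphi_i$ on $A_i$. A ucp map $\mu:A\to B(H)$ is \emph{conditionally free} with respect to these states if
\[
\mu(a_1\cdots a_m)=\mu(a_1)\cdots\mu(a_m)
\]
whenever $i_1\cdots i_m$ is a reduced word and $a_k\in\ker\varphi_{i_k}$ for each $k$. These are the maps produced by Boca's theorem \cite{Boca} with amalgamation over $\C$.

\begin{cor}[{\cite[Corollary 1.2]{Hum}}]\label{cor:cfree}
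A conditionally free ucp map $\mu$ is a free product ucp map. Consequently $f(\bary(\mu))\le\mu(f)$ for every separately nc convex function $f$ on $K$.
\end{cor}

\begin{proof}
Let $\pi$ be the minimal Stinespring dilation of $\mu$. Put $N_\emptyset=H$. For a nonempty reduced word $w=i_1\cdots i_m$, let $N_w$ be the closed span of the vectors
\[
\pi(a_1\cdots a_{m-1})\bigl(\pi(a_m)h-\mu(a_m)h\bigr),\qquad a_k\in\ker\varphi_{i_k},\ h\in H .
\]
Conditional freeness gives $N_w\perp H$. Since $A_i=\C1+\ker\varphi_i$, we also have
\begin{equation}\label{eq:N}
\overline{\pi(A_i)N_w}=\overline{N_w+N_{iw}}\quad\text{if $w$ does not begin with $i$}.
\end{equation}

We show by induction on the length $|v|$ that $N_v\perp N_w$ whenever $w\ne v$ and $|w|\ge|v|$. The case $v=\emptyset$ is done. Let $v=iv'$, and let $\{u,iu\}$ be the pair containing $w$. Both $u$ and $iu$ differ from $v'$ and are at least as long, so $N_{v'}$ is orthogonal to $\overline{N_u+N_{iu}}$. This subspace reduces $\pi(A_i)$ by \eqref{eq:N}. It is therefore orthogonal to $\overline{\pi(A_i)N_{v'}}\supseteq N_v$, and it contains $N_w$. This completes the induction.

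Now \eqref{eq:N} shows that the $N_w$ satisfy the recursion of Definition \ref{def:free}. So $L_w=N_w$ for all $w$, the map $\mu$ is a free product ucp map, and Theorem \ref{thm:free} applies.
\end{proof}

\end{document}
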